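\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\PMGL}{\mathrm{PMGL}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{construction}[definition]{Construction}
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
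\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\title[Chromatic localizations of algebraic cobordism]{Chromatic localizations of algebraic cobordism\\ at the residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the telescopic localizations, at a prime $p$, of the algebraic cobordism of schemes on which $p$ need not be invertible. For the non-$\A^1$-invariant cobordism of Annala--Hoyois--Iwasa, we show that they vanish in every positive height when $p$ is nilpotent, and that the formal group law has height exactly $n$ after $T(n)$-localization. At height one, we deduce that cobordism is unchanged by inverting $p$ on the scheme and agrees with Voevodsky's theory. For $\A^1$-invariant motivic spectra, we prove invariance under inverting $p$ in all positive heights.
\end{abstract}

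\maketitle

\section{Introduction}

Fix a prime $p$. For $n \geq 1$, let $K(n)$ be Morava $K$-theory and let $T(n)$ be the telescope of a $v_n$-self map of a finite complex of type $n$. This note concerns the $T(n)$-localizations of the algebraic cobordism spectrum $\MGL(X)$ of a scheme $X$. Throughout, $\MGL$ is the theory of Annala--Hoyois--Iwasa \cite{AHI1}, which lives in their $\infty$-category $\MS_X$ of motivic spectra and is not required to be homotopy invariant. Its $\A^1$-localization is Voevodsky's spectrum, which we denote by $\MGL^{\A^1} \in \SH(X)$. We write $\PMGL = \bigoplus_{q \in \Z} \Sigma^{2q,q}\MGL$, so that a statement about $\PMGL$ covers all weights.

When $p$ is invertible on $X$, the periodic part of $\MGL^{\A^1}(X)$ is governed by \'etale cohomology. This extension of Thomason's theorem \cite{Tho} is due to Elmanto--Levine--Spitzweck--{\O}stv{\ae}r \cite{ELSO}; see also \cite{BEO}. It rests on the Hopkins--Morel--Hoyois theorem \cite{Hoy15}, in which the residue characteristics are inverted. Here we consider the problem of what happens at the residue characteristic.

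Our first result is that nothing survives on a scheme supported at $p$.

\begin{theorem}\label{vanishing}
Let $X$ be a qcqs derived scheme on which $p$ is nilpotent. Then $L_{T(n)}\PMGL(X) = 0$ for all $n \geq 1$. Consequently, $L_{T(n)} M(X) = 0$ for every $\MGL$-module $M$ in $\MS_X$.
\end{theorem}

\begin{example}[$K$-theory]
The corresponding statement for algebraic $K$-theory is that $L_{K(1)}K(\Z/p^k) = 0$. It was proved by Bhatt--Clausen--Mathew \cite{BCM} using prismatic cohomology, and by Land--Mathew--Meier--Tamme \cite{LMMT} using the $K$-theory of ring spectra; see also \cite{Mat}. Cobordism is not defined in terms of perfect complexes, so these arguments do not apply to it. Our proof uses only Chern classes, and it covers $K$-theory as well.
\end{example}

Our second result treats mixed characteristic.

\begin{theorem}\label{invert}
\leavevmode
\begin{enumerate}
\item Let $X$ be a qcqs scheme and let $M \in \SH(X)$ be any motivic spectrum, for instance $\PMGL^{\A^1}$ or the sphere. Then $L_{T(n)}M(X) \to L_{T(n)}M(X[1/p])$ is an equivalence for all $n \geq 1$.
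\item Let $X$ be a qcqs derived scheme. Then the natural maps
\[ L_{K(1)}\PMGL(X[1/p]) \leftarrow L_{K(1)}\PMGL(X) \to L_{K(1)}\PMGL^{\A^1}(X) \]
are equivalences.
\end{enumerate}
\end{theorem}

Part (2) is deduced from the same assertion for $K$-theory \cite{BCM, LMMT}. We do not prove its analog in heights $n \geq 2$; see Question~\ref{higher}. The deduction uses our third result, which compares two notions of height: that of the spectrum $\PMGL(X)$, and that of the formal group law $F$ describing the first Chern class of a tensor product of algebraic line bundles. Let $v_i \in \pi_0 \PMGL(X)$ be the coefficient of $y^{p^i}$ in the $p$-series $[p]_F(y)$, so that $v_0 = p$.

\begin{theorem}\label{height}
Let $X$ be a qcqs derived scheme, let $M$ be a $\PMGL(X)$-module spectrum, and let $n \geq 1$. Then $v_0, \dots, v_{n-1}$ act locally nilpotently on $T(n)_*M$, and $v_n$ acts bijectively.
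\end{theorem}

For the multiplicative formal group, the first half is Mitchell's theorem \cite{Mit} that $K(\Z)$ is $K(n)$-acyclic for $n \geq 2$. Theorem~\ref{height} extends it to formal groups of any height, over any base.

All three proofs compare the topological transfer for a finite group with classes of geometric origin. The formula relating the two is an algebraic form of one in Quillen's work on complex cobordism \cite{Qui}. For $K$-theory, the use of transfers and representations to bound chromatic height is due to Clausen--Mathew--Naumann--Noel \cite{CMNN}.

\section{Proof of Theorem~\ref{vanishing}}

\subsection{Oriented theories}

Let $S$ be a qcqs derived scheme. We use the $\infty$-category $\MS_S$ of \cite{AHI1}, with Nisnevich descent imposed as in \cite{AHI2}. Suspension spectra of qcqs smooth $S$-schemes are compact in it, and $\SH(S)$ is the full subcategory of $\A^1$-invariant objects.

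Given $\E \in \MS_S$ and a presheaf of spaces $Y$ on smooth $S$-schemes, we write $\E(Y)$ for the spectrum of maps $\Sigma^\infty_{\PP^1} Y_+ \to \E$, and $\E^0(Y) = \pi_0\E(Y)$. If a finite group $G$ acts on $Y$, then $\E(Y_{hG}) = \E(Y)^{hG}$, and a vector bundle on $Y_{hG}$ is an equivariant bundle on $Y$. We always regard $BG$ as a \emph{constant} presheaf. Thus $\E^0(BG)$ is the cohomology of the space $BG$ with coefficients in the spectrum $\E(S)$.

\begin{definition}
A \emph{periodic oriented theory} over $S$ is an $E_\infty$-algebra $\E$ in $\MS_S$ equipped with an orientation and a unit of bidegree $(2,1)$. We use this unit to place all Chern classes in degree zero.
\end{definition}

Both $\PMGL$ and $\KGL$ are examples, and they are compatible with base change. We need the following properties of such a theory, which are established in \cite{AI} and \cite{AHI1}.

\begin{enumerate}
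\item[(O1)] A vector bundle $V$ of rank $r$ on $Y$ has natural Chern classes $c_i(V) \in \E^0(Y)$, $1 \leq i \leq r$. They vanish for trivial bundles and satisfy the Whitney formula for short exact sequences. In particular, the Euler class $e(V) = c_r(V)$ is zero if $V$ has a trivial line bundle as a subbundle or as a quotient.
\item[(O2)] We have $\pi_*\E(Y \times \PP^m) = \pi_*\E(Y)[y]/(y^{m+1})$, where $y = c_1(\OO(1))$.
\item[(O3)] The ring $\E^0(B\mathrm{GL}_a \times B\mathrm{GL}_b)$ is the power series ring over $\E^0(S)$ on the Chern classes of the two universal bundles. There is a formal group law $F$ over $\E^0(S)$ such that, if these bundles have formal Chern roots $x_i$ and $x'_j$, their tensor product has Chern roots $x_i +_F x'_j$.
\end{enumerate}

\subsection{Chromatic preliminaries}

Fix $n \geq 1$. We use two nilpotence statements.

\begin{enumerate}
\item[(N1)] A ring spectrum is $T(n)$-acyclic if and only if it is $K(n)$-acyclic \cite[Lem.~2.3]{LMMT}.
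\item[(N2)] An $E_\infty$-ring in which $p$ is nilpotent is $K(n)$-acyclic. This is a case of May's nilpotence conjecture, proved in \cite{MNN}.
\end{enumerate}

For any ring spectrum $R$, we write $t \in R^0(BC_p)$ for the transfer of $1$ from the trivial subgroup. It comes from the stable cohomotopy of $BC_p$, so it is preserved by ring maps.

\begin{construction}\label{morava}
Let $E_n$ be Morava $E$-theory, with formal group law $\Gamma$ and maximal ideal $\m = (p, u_1, \dots, u_{n-1})$. Given an $E_\infty$-ring $R$, put $A = L_{K(n)}(E_n \otimes R)$. This is an $E_\infty$-algebra over $R$, and it vanishes exactly when $R$ is $K(n)$-acyclic.

We recall the standard calculations for cyclic groups \cite{Qui, HKR}. The ring $E_n^0(BC_{p^r}) = \pi_0E_n[[z]]/[p^r]_\Gamma(z)$ is finite free over $\pi_0E_n$, and $A^0(BC_{p^r})$ is its base change to $\pi_0A$. Inflation along $C_{p^r} \twoheadrightarrow C_p$ makes $E_n^0(BC_{p^r})$ finite free over $E_n^0(BC_p)$. Finally, $t = [p]_\Gamma(z)/z$. It follows that:
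\begin{enumerate}
\item inflation $A^0(BC_p) \to A^0(BC_{p^r})$ is injective;
\item $A^0(BC_p)/(t)$ is free of rank $p^n - 1$ over $\pi_0A$;
\item $A^0(BC_p)/\m = (\pi_0A/\m)[z]/(z^{p^n})$, and in this ring $t$ is a unit multiple of $z^{p^n-1}$.
\end{enumerate}
\end{construction}

\begin{lemma}\label{unitideal}
Let $x_1, \dots, x_j \in \pi_0R$, where $j \geq 0$. If $\m$ and $x_1, \dots, x_j$ generate the unit ideal of $\pi_0A$, then the iterated cofiber $M = R/(x_1, \dots, x_j)$ is $T(n)$-acyclic.
\end{lemma}

\begin{proof}
We have $(E_n/\m) \otimes M \simeq A/(p, u_1, \dots, u_{n-1}, x_1, \dots, x_j)$. Each of the listed elements acts nilpotently on this $A$-module, so it is zero. Hence $M$ is $K(n)$-acyclic. Since $M$ is a perfect $R$-module, the ring $\mathrm{End}_R(M)$ lies in the thick subcategory generated by $M$, and is also $K(n)$-acyclic. By (N1) it is $T(n)$-acyclic, and therefore so is its module $M$.
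\end{proof}

\subsection{The transfer and the $p$-series}

Let $\E$ be a periodic oriented theory over $S$, and put $R = \E(S)$. Let $G$ be a nontrivial finite group. We write $\rho = \Z[G]$ for the regular representation and $\bar\rho \subset \rho$ for the augmentation ideal, both regarded as vector bundles on $BG$. Set
\[ f(y) = e(\bar\rho \otimes \OO(1)) \in \varprojlim_m \E^0(BG \times \PP^m) = R^0(BG)[[y]]. \]
Then $f(0) = e(\bar\rho)$, and $e(\rho \otimes \OO(1)) = yf(y)$ by the Whitney formula. Let $I_G \subset R^0(BG)$ be the ideal generated by the transfers from proper subgroups.

\begin{proposition}[Transfer formula]\label{transfer}
\leavevmode
\begin{enumerate}
\item The class $e(\bar\rho)$ divides $|G|$ in $R^0(BG)/I_G$.
\item Let $G = C_p$ and $m \geq 1$. There are $g \in R^0(BC_p)[y]$ and $h \in (\pi_0R)[y]$, with $h(0) = 1$, such that
\begin{equation}\label{pseries}
[p]_F(y) \equiv y f(y) g(y) + t\, y\, h(y) \pmod{y^{m+1}}.
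\end{equation}
In particular, $e(\bar\rho)$ divides $p - t$ in $R^0(BC_p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y = (\PP^m)^G$, with $G$ permuting the factors. For $\gamma \in G$, let $L_\gamma$ be the pullback of $\OO(1)$ from the factor indexed by $\gamma$, and let $y_\gamma = c_1(L_\gamma)$. By (O2), $\pi_*\E(Y)$ is free over $\pi_*R$ on the monomials $y^\alpha$, for $\alpha \in \{0, \dots, m\}^G$.

Let $G_\alpha$ be the stabilizer of $\alpha$. The bundle $\bigoplus_\gamma L_\gamma^{\oplus \alpha_\gamma}$ is $G_\alpha$-equivariant, so its Euler class is an element $e_\alpha \in \pi_0(\E(Y)^{hG_\alpha})$ lifting $y^\alpha$. Letting $\alpha$ run over representatives of the orbits, we obtain a map of $R$-modules with $G$-action
\[ \bigoplus_{[\alpha]} \mathrm{Ind}_{G_\alpha}^G R \to \E(Y). \]
It carries a basis to a basis, so it is an equivalence. Taking homotopy fixed points, we see that every class in $\E^0(Y_{hG})$ has the form $\sum_{[\alpha]} \tr_{G_\alpha}^G(a_\alpha e_\alpha)$, with $a_\alpha \in R^0(BG_\alpha)$. In particular, we can write
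\begin{equation}\label{expansion}
c_1\Big(\bigotimes_\gamma L_\gamma\Big) = \sum_{i=0}^m a_i\, e\Big(\bigoplus_\gamma L_\gamma\Big)^i + \sum_{[\alpha] \text{ nonconstant}} \tr_{G_\alpha}^G(a_\alpha e_\alpha),
\end{equation}
where $G$ acts on the tensor product by permuting the factors.

Restrict \eqref{expansion} to an $S$-point of the diagonal. The left side becomes zero. For $\alpha \neq 0$, the class $e_\alpha$ becomes the Euler class of a nonzero permutation representation, which vanishes by (O1). Thus $a_0 = 0$.

Next restrict to the whole diagonal $\PP^m \subset Y$, on which $G$ acts trivially. The tensor product restricts to $\OO(|G|)$ with the trivial action, and the direct sum restricts to $\rho \otimes \OO(1)$. Transfers commute with this restriction and are linear over $y$. We obtain
\[ [\,|G|\,]_F(y) \equiv \sum_{i=1}^m a_i (yf(y))^i \pmod{I_G,\ y^{m+1}}. \]
The coefficient of $y$ gives (1).

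Now let $G = C_p$. Every nonconstant $\alpha$ has trivial stabilizer, so $a_\alpha \in \pi_0R$. By the projection formula, the corresponding term of \eqref{expansion} restricts on the diagonal to $t\, a_\alpha y^{|\alpha|}$, where $|\alpha| = \sum_\gamma \alpha_\gamma \geq 1$. This proves \eqref{pseries}, with $h = \sum a_\alpha y^{|\alpha|-1}$. Exactly one orbit has $|\alpha| = 1$. If we forget the action in \eqref{expansion}, the linear part of the left side is $\sum_\gamma y_\gamma$, while that of the right side is $a_\alpha \sum_\gamma y_\gamma$ for this orbit. Hence $h(0) = 1$. The last assertion is the coefficient of $y$ in \eqref{pseries}.
\end{proof}

\subsection{The case of $\Z/p^k$}

Over $\F_p$, the representation $\bar\rho$ of $C_p$ has a trivial quotient, so its Euler class is zero. Over $\Z/p^k$ we have the following substitute.

\begin{lemma}\label{euler}
Let $S = \Spec(\Z/p^k)$ and $G = C_p$. There is an $r \geq 1$ such that the inflation of $e(\bar\rho)^k$ to $R^0(BC_{p^r})$ is zero.
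\end{lemma}

\begin{proof}
Let $\Phi(s) = 1 + s + \dots + s^{p-1}$. Then $\bar\rho \cong \Z[s]/\Phi(s)$, with a generator of $C_p$ acting by $s$. Consider the finite ring
\[ V = (\Z/p^k)[s]/\Phi(s)^k. \]
Since $\Phi(s) \equiv (s-1)^{p-1}$ modulo $p$, the element $s - 1$ is nilpotent in $V$. Thus $s$ lies in the finite $p$-group $1 + (s-1)V$, and $s^{p^r} = 1$ for some $r \geq 1$. Multiplication by $s$ makes the free $\Z/p^k$-module $V$ into a vector bundle on $BC_{p^r}$.

As $\Phi$ is monic, the filtration of $V$ by powers of $\Phi$ has $k$ graded pieces, each isomorphic to the inflation of $\bar\rho$. So $e(V)$ is the inflation of $e(\bar\rho)^k$. On the other hand, $\Phi(1)^k = p^k = 0$, so $s \mapsto 1$ defines a surjection from $V$ to the trivial representation $\Z/p^k$. By (O1), $e(V) = 0$.
\end{proof}

\begin{proposition}\label{Zpk}
Let $\E$ be a periodic oriented theory over $S = \Spec(\Z/p^k)$. Then $R = \E(S)$ is $T(n)$-acyclic for all $n \geq 1$.
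\end{proposition}

\begin{proof}
Let $A$ be as in Construction~\ref{morava}. By Lemma~\ref{euler} and the injectivity of inflation, $e(\bar\rho)^k = 0$ in $A^0(BC_p)$. Proposition~\ref{transfer} then gives $(p-t)^k = 0$, so $p^k = 0$ in $A^0(BC_p)/(t)$. This quotient is free of positive rank over $\pi_0A$, whence $p^k = 0$ in $\pi_0A$. Since $A$ is $K(n)$-local, (N2) forces $A = 0$. Thus $R$ is $K(n)$-acyclic, and we conclude by (N1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
For some $k$, the function $p^k$ on $X$ is null, and a nullhomotopy gives a map $X \to \Spec(\Z/p^k)$. Then $\PMGL(X)$ is an algebra over $\PMGL(\Z/p^k)$, so it is $T(n)$-acyclic by Proposition~\ref{Zpk}. The same follows for its summand $\MGL(X)$, and for any module over that ring, such as $M(X)$.
\end{proof}

\section{The height of the formal group}

In this section, $S$ is any qcqs derived scheme, $\E$ is a periodic oriented theory over $S$, and $R = \E(S)$. As in the introduction, $v_i \in \pi_0R$ is the coefficient of $y^{p^i}$ in $[p]_F(y)$. Recall that $[p]_F(y)$ is divisible by $y^{p^{i+1}}$ modulo $(v_0, \dots, v_i)$.

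\subsection{The upper bound}

\begin{proposition}\label{upper}
For $n \geq 1$, the spectrum $R/(v_0, \dots, v_n)$ is $T(n)$-acyclic.
\end{proposition}

\begin{proof}
By Lemma~\ref{unitideal}, it suffices to show that the ring $B = \pi_0A/(\m, v_0, \dots, v_n)$ is zero. Put $\Lambda = B[z]/(z^{p^n})$, a quotient of $A^0(BC_p)$ in which $t$ is a unit multiple of $z^{p^n-1}$. We will show that $t = 0$ in $\Lambda$.

Apply \eqref{pseries} with $m = p^{n+1} - 1$. Over $\Lambda$ its left side vanishes modulo $y^{m+1}$. After cancelling $y$, we get
\begin{equation}\label{reduced}
f(y)g(y) + t\,h(y) \equiv 0 \pmod{y^m}.
\end{equation}
Setting $z = 0$ amounts to forgetting the group action, so $f(y) \equiv y^{p-1}$ modulo $z$. Since $z$ is nilpotent, Weierstrass division shows that $\Lambda' = \Lambda[[y]]/(f)$ is free of rank $p-1$ over $\Lambda$. In $\Lambda'$, the element $y^{p-1}$ is divisible by $z$, so $y^{(p-1)p^n} = 0$. As $(p-1)p^n \leq m$, the congruence \eqref{reduced} becomes the equation $t\,h(y) = 0$ in $\Lambda'$. But $h(y)$ is a unit there, because $h(0) = 1$ and $y$ is nilpotent. Therefore $t = 0$ in $\Lambda'$, and hence in $\Lambda$.
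\end{proof}

\subsection{The lower bound}

Here we use the chromatic Nullstellensatz \cite{BSY}: a nonzero $T(n)$-local $E_\infty$-ring admits an $E_\infty$-map to the height $n$ Morava $E$-theory of an algebraically closed field. We also use a consequence of the character theory of \cite[Th.~C, Th.~D]{HKR}. If $E$ is such a Morava $E$-theory and $G = C_p^n$, then the character at a surjection $\Z_p^n \to G$ annihilates all transfers from proper subgroups. Hence
\begin{equation}\label{hkr}
(E^0(BG)/I_G)[1/p] \neq 0.
\end{equation}

\begin{lemma}\label{measure}
Let $Q$ be an abelian group, and let $\mu = \sum_x \mu(x)[x] \in \Z[Q]$ have nonnegative coefficients with sum $d > 0$. If $\mu^2 = d\mu$, then the support of $\mu$ is a finite subgroup, and $\mu$ is constant on it.
\end{lemma}

\begin{proof}
The support $H$ is finite, nonempty, and closed under addition, so it is a subgroup. Choose $x$ with $\mu(x)$ maximal. The equation $d\mu(x) = \sum_{x' \in H} \mu(x')\mu(x-x')$ forces $\mu(x-x') = \mu(x)$ for all $x' \in H$.
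\end{proof}

\begin{proposition}\label{lower}
For $0 \leq i < n$, the ring $R[v_i^{-1}]$ is $T(n)$-acyclic.
\end{proposition}

\begin{proof}
Suppose not. Then there is a ring map $R \to E$ to a Morava $E$-theory of height $n$ which carries $v_i$ to a unit. Let $G = C_p^n$. The ring $E^0(BG)$ is complete, local, and noetherian. By \eqref{hkr}, it has a quotient $D$ which is a domain of characteristic zero and in which $I_G$ vanishes.

Let $\rho_1, \dots, \rho_n$ be the inflations to $G$ of the regular representations of its factors, so that $\rho = \rho_1 \otimes \dots \otimes \rho_n$. Replace $D$ by a finite extension which is a domain and over which the Chern polynomials of the $\rho_j$ split. This ring is again complete and local. Let $Q$ be its maximal ideal, regarded as a group under $+_F$. The Chern classes of $\rho_j$ vanish on restriction to the trivial group, so they lie in the maximal ideal, and therefore so do the Chern roots. Let $\mu_j \in \Z[Q]$ be the sum of the Chern roots of $\rho_j$, counted with multiplicity.

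By (O3), Chern polynomials of tensor products of the $\rho_j$ also split, and the tensor product corresponds to multiplication in $\Z[Q]$. To justify evaluating the power series in (O3), note that they involve finitely many variables, each of which maps into the maximal ideal of $D$; the resulting map to $D$ is thus continuous. In particular, the sum of the Chern roots of $\rho$ is $\mu = \mu_1 \cdots \mu_n$.

The isomorphisms $\rho \otimes \rho \cong \rho^{\oplus p^n}$ and $\rho_j \otimes \rho_j \cong \rho_j^{\oplus p}$ give $\mu^2 = p^n\mu$ and $\mu_j^2 = p\mu_j$. By Lemma~\ref{measure}, $\mu$ is constant on a subgroup $H$, and $\mu_j$ is constant on a subgroup $H_j$ whose order divides $p$. Thus $H = H_1 + \dots + H_n$ is annihilated by $p$.

By Proposition~\ref{transfer}(1), $e(\bar\rho)$ divides $p^n$ in $D$, so it is nonzero. Hence $0$ occurs exactly once among the Chern roots of $\rho$. It follows that $\mu$ takes the value $1$ on $H$, and that $|H| = p^n$. We have found $p^n$ distinct zeros of $[p]_F(y)$ in the maximal ideal of the domain $D$. But the coefficient of $y^{p^i}$ in this series is a unit, so by Weierstrass preparation it has at most $p^i$ such zeros. This contradicts $i < n$.
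\end{proof}

\begin{proof}[Proof of Theorem~\ref{height}]
Take $\E = \PMGL$ and $S = X$. For $i < n$, the spectrum $M[v_i^{-1}]$ is $T(n)$-acyclic by Proposition~\ref{lower}. This says that $v_i$ acts locally nilpotently on $T(n)_*M$.

For $0 \leq i \leq n$, put $M_i = M/(v_n, v_0, \dots, v_{i-1})$. By Proposition~\ref{upper}, $M_n$ is $T(n)$-acyclic. If $M_{i+1}$ is $T(n)$-acyclic for some $i < n$, then $v_i$ acts bijectively on $T(n)_*M_i$. It also acts locally nilpotently, by the previous paragraph applied to $M_i$, so $M_i$ is $T(n)$-acyclic. By descending induction, $M_0 = M/v_n$ is $T(n)$-acyclic, as desired.
\end{proof}

\section{Inverting $p$}

\subsection{Homotopy invariant theories}

For objects of $\SH$ we can dispense with orientations. The reason is the observation of Morel--Voevodsky \cite{MV} that the \'etale classifying space of $C_p$ is $\A^1$-contractible in characteristic $p$. Bachmann--Hoyois \cite{BH} use Artin--Schreier theory in a similar way to prove $p$-adic vanishing for \'etale motivic spectra.

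\begin{proposition}\label{AS}
Let $R$ be the endomorphism ring spectrum of the unit of $\SH(\F_p)$. Then $t = p$ in $R^0(BC_p)$, and $R$ is $T(n)$-acyclic for all $n \geq 1$.
\end{proposition}

\begin{proof}
For a smooth $\F_p$-scheme $U$, let $\mathcal{B}(U)$ be the groupoid whose objects are the elements $a \in \OO(U)$, with one morphism $a \to a + b^p - b$ for each $b \in \OO(U)$. Sending $a$ to the cover $U_a = \{w^p - w = a\}$, and $b$ to the translation $w \mapsto w + b$, defines a functor from $\mathcal{B}(U)$ to finite \'etale $U$-schemes. It is natural in $U$.

The object $\Sigma^\infty_{\PP^1}(U_a)_+$ is dualizable in $\SH(U)$; see \cite{Hoy14}. The trace of the identity is natural in equivalences of dualizable objects and in symmetric monoidal functors. We therefore obtain a map of presheaves of spaces
\[ \chi \colon \mathcal{B} \to \mathcal{Q}, \qquad \mathcal{Q}(U) = \mathrm{Map}_{\SH(U)}(\mathbf{1}, \mathbf{1}). \]
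The presheaf $\mathcal{B}$ is the geometric realization of its nerve, whose $j$th term is $\A^{j+1}$. The presheaf $\mathcal{Q}$ is $\A^1$-invariant. So $\mathrm{Map}(\mathcal{B}, \mathcal{Q}) \simeq \mathcal{Q}(\F_p)$, and $\chi$ is homotopic to a constant map.

Now take $U = \Spec(\F_p)$. The component of $0$ in $\mathcal{B}(U)$ is $BC_p$, and $U_0$ is the constant scheme $C_p$ with its translation action. The restriction of $\chi$ to this component is thus the image in $R^0(BC_p)$ of the equivariant Euler characteristic of the finite set $C_p$. By the self-duality of finite sets, that class is the composite $S^0 \to \Sigma^\infty_+C_p \to S^0$ of the transfer and the projection, which is $t$. Hence $t$ is constant, and its value is $p$.

Finally, let $A$ be as in Construction~\ref{morava}. In $(\pi_0A/\m)[z]/(z^{p^n})$, the equation $t = p$ says that $z^{p^n-1} = 0$. Thus $\pi_0A/\m = 0$, and Lemma~\ref{unitideal} applies with $j = 0$.
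\end{proof}

\begin{proof}[Proof of Theorem~\ref{invert}(1)]
Let $i \colon Z \to X$ be the closed subscheme defined by $p$. By the localization theorem (\cite{MV}, and \cite[App.~C]{Hoy14} for general bases), the fiber of $M(X) \to M(X[1/p])$ is the spectrum of maps $\mathbf{1} \to i^!M$ in $\SH(Z)$. Since $Z$ is an $\F_p$-scheme, this is a module over the ring $R$ of Proposition~\ref{AS}. It is therefore $T(n)$-acyclic.
\end{proof}

\subsection{Cobordism at height one}

There is no localization theorem in $\MS$, so for the second part we compare with $K$-theory. Let $L = MU_*$ be the Lazard ring, and let $L \to \Z[\beta^{\pm 1}]$ classify the multiplicative formal group law. We use the following results.

\begin{enumerate}
\item[(L1)] The functor $- \otimes_L \Z[\beta^{\pm 1}]$ is exact on graded $MU_*MU$-comodules \cite{Lan}. If it annihilates a $p$-power torsion comodule $N$, then $N[v_1^{-1}] = 0$ \cite{HS}.
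\item[(L2)] As an $\MGL$-module, $\MGL \otimes \MGL$ is free on the monomials in classes $b_1, b_2, \dots$ which give the strict isomorphism between its two formal group laws \cite{AHI1, AHI2}. Hence, for a spectrum $W$ and a qcqs derived scheme $X$, each group $\pi_j(W \otimes \PMGL(X))$ is an $MU_*MU$-comodule, graded by weight and natural in $W$ and $X$.
\item[(L3)] For a qcqs derived scheme $X$, the orientation of $\KGL$ induces the Conner--Floyd isomorphism $\pi_j\PMGL(X) \otimes_L \Z[\beta^{\pm 1}] \cong K_j(X)[\beta^{\pm 1}]$, where $K$ is nonconnective $K$-theory \cite{AHI1}.
\end{enumerate}

\begin{proposition}\label{detect}
A morphism $X' \to X$ of qcqs derived schemes induces an equivalence on $L_{K(1)}\PMGL$ if and only if it induces an equivalence on $L_{K(1)}K$.
\end{proposition}

\begin{proof}
Consider the natural map
\begin{equation}\label{CF}
\pi_j(W \otimes \PMGL(X)) \otimes_L \Z[\beta^{\pm 1}] \to \pi_j(W \otimes K(X))[\beta^{\pm 1}].
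\end{equation}
By (L1) and (L2), both sides are homology theories in $W$. They agree on the sphere by (L3), so \eqref{CF} is always an isomorphism.

Take $W = T(1)$, which has the same Bousfield class as $K(1)$. The ``only if'' direction follows at once. Conversely, suppose that $K(X) \to K(X')$ is a $K(1)$-equivalence. Let $N$ be the kernel or the cokernel of $T(1)_j\PMGL(X) \to T(1)_j\PMGL(X')$. It is a $p$-power torsion comodule, and $N \otimes_L \Z[\beta^{\pm 1}] = 0$ by \eqref{CF} and exactness. So $N[v_1^{-1}] = 0$ by (L1). But $v_1$ acts bijectively on the source and the target by Theorem~\ref{height}, and hence on $N$. Therefore $N = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{invert}(2)]
By \cite[Th.~1.1]{BCM} or \cite{LMMT}, the map $K(B) \to K(B[1/p])$ is a $K(1)$-equivalence for every $E_1$-algebra $B$ over $\Z$. Zariski descent extends this to qcqs derived schemes. Applying Proposition~\ref{detect} to $X[1/p] \to X$, we see that the left map is an equivalence.

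On connective $\Z[1/p]$-algebras, mod $p$ $K$-theory depends only on $\pi_0$ and is homotopy invariant \cite{LT, Wei}. Together with the previous paragraph, this shows that $L_{K(1)}K$ is $\A^1$-invariant on all qcqs derived schemes. By Proposition~\ref{detect}, the object $T(1) \otimes \PMGL$ of $\MS_X$ is then $\A^1$-invariant. The subcategory $\SH(X) \subset \MS_X$ is closed under colimits, so $\A^1$-localization commutes with tensoring by $T(1)$. Hence $T(1) \otimes \PMGL \to T(1) \otimes \PMGL^{\A^1}$ is an equivalence. Evaluating on $X$ shows that the right map is an equivalence.
\end{proof}

\subsection{Complements}

Levine \cite{Lev} showed that the classical stable stems agree with the weight zero motivic stable stems of an algebraically closed field of characteristic zero. Wilson--{\O}stv{\ae}r \cite{WO} proved the same in characteristic $p$, after inverting $p$. At $p$ itself, the comparison map turns out to be zero in positive degrees.

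\begin{corollary}
Let $\kappa$ be a field of characteristic $p$. For every $j > 0$, the map from $\pi_j(S^0)$ to the motivic stable stem $\pi_{j,0}(\mathbf{1})$ of $\SH(\kappa)$ annihilates the $p$-primary component.
\end{corollary}

\begin{proof}
We may take $\kappa = \F_p$. By Proposition~\ref{AS}, the reduced transfer $\Sigma^\infty BC_p \to S^0$ becomes null after composing with the unit $S^0 \to R$. By the Kahn--Priddy theorem \cite{KP}, its image on $\pi_j$ is the $p$-primary component.
\end{proof}

\begin{remark}
Theorem~\ref{invert}(2), unlike Theorem~\ref{vanishing}, does not extend to all oriented theories in $\MS$. For the $p$-completion of $\TC$, we have $L_{K(1)}\TC(\Z_p) \simeq L_{K(1)}K(\mathbb{Q}_p) \neq 0$ by \cite[Cor.~1.3]{BCM}, whereas $\TC(\mathbb{Q}_p)$ is $p$-adically trivial. Thus homotopy invariance is needed in Theorem~\ref{invert}(1).
\end{remark}

\begin{question}\label{higher}
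Is $\PMGL(X) \to \PMGL^{\A^1}(X)$ a $T(n)$-equivalence for all $n \geq 2$? By Theorem~\ref{invert}(1), this would imply that $L_{T(n)}\PMGL$ is unchanged by inverting $p$. The answer is yes when $p$ is nilpotent on $X$, since both sides are then $T(n)$-acyclic by Theorem~\ref{vanishing}.
\end{question}

\end{document}
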